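\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\KKK}{\mathbb K}
\newcommand{\LLL}{\mathbb L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

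\title[All intrinsic volumes of Sobolev balls]{All intrinsic volumes of Sobolev balls with applications to symmetrized Brownian convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Zaporozhets [\textit{Trans.\ AMS} 368 (2016)] studied the Sobolev balls $\{f\colon\|f'\|_p\leq1\}\subset L^2[0,1]$ under four boundary conditions. They found all intrinsic volumes $V_k$ for $p=\infty$ and two of these conditions. We determine $V_k$ for every $k$, every $p\in[1,\infty]$ and all four conditions, and also for the corresponding sets of monotone functions. For $1<p<\infty$ the answer is an integral involving the Green function of an anharmonic oscillator. For $p=1$ the integrand is elementary, and for $p=\infty$ we get closed formulae. We also find the behaviour of $V_k$ as $k\to\infty$ up to a factor $1+o(1)$. As an application we compute, in every dimension, the expected volumes of the symmetric convex hull of the Brownian motion and of the difference body of its convex hull, and likewise for the Brownian bridge.
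\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Intrinsic volumes}
Let $B_n$ be the Euclidean unit ball in $\R^n$ and $\kappa_n=\pi^{n/2}/\Gamma(\frac n2+1)$ its volume. The \textit{intrinsic volumes} of a bounded convex set $K\subset\R^n$ are determined by the expansion
$$
\Vol_n(K+rB_n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)r^{n-k},\quad r\geq0.
$$
They do not depend on the ambient dimension. Following Sudakov~\cite{Su} and Chevet~\cite{Ch}, for a convex subset $K$ of a Hilbert space we let $V_k(K)$ be the supremum of $V_k$ over the finite-dimensional convex subsets of $K$. In this paper we compute the whole sequence $V_1,V_2,\ldots$ for the family of Sobolev balls introduced by Kabluchko and Zaporozhets~\cite{KZ}.

\subsection{Sobolev balls}
The four boundary conditions of~\cite{KZ} are listed below. Their labels refer to the Brownian motion, the Brownian bridge and their centered versions. To each label we attach three numbers $b,c,\gamma$, which are used throughout the paper:
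$$
\begin{array}{l|l|ccc}
* & \text{condition} & b & c & \gamma\\ \hline
BM & f(0)=0 & 0&0&1\\
BB & \int_0^1f=0 & 1&0&3/2\\
CBM & f(0)=f(1)=0 & 0&1&1\\
CBB & \int_0^1f=0,\ f(0)=f(1) & 1&1&1/2
\end{array}
$$
For $p\in[1,\infty]$, let $\KKK^p_*$ be the closure in $L^2[0,1]$ of the set of absolutely continuous functions satisfying $\|f'\|_p\leq1$ and the condition $*$. For $*\in\{BM,BB\}$, define $\LLL^p_*$ in the same way with the extra requirement $f'\geq0$. The closure matters only for $p=1$, where it gives the total variation balls of~\cite{KZ}.

\vspace*{2mm}
\noindent\textit{Notation.} We always take $k\geq1$ and $\frac1p+\frac1q=1$. With $p^{1/p}=1$ for $p=\infty$, put
$$
a=\frac32-\frac1p,\qquad
N_k=\frac{\pi^{(k+b)/2}}{p^{k/p}\,\Gamma\big(\frac kp+1\big)\,\Gamma(ak+\gamma)}.
$$

\subsection{Main results on intrinsic volumes}
In the following theorem, \eqref{eq:GV} is due to Gao and Vitale~\cite{GV} and Gao~\cite{Gao}, and \eqref{eq:KZ} is the main result of~\cite{KZ}.

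\begin{theorem}\label{theo:known}
For all $k$ we have
\begin{align}
V_k(\LLL^1_{BM})&=\frac{\kappa_k}{k!},& V_k(\LLL^1_{BB})&=\frac{\kappa_{k+1}}{2\,k!},\label{eq:GV}\\
V_k(\KKK^\infty_{BM})&=\frac{\pi^{k/2}}{\Gamma(\frac32k+1)},&
V_k(\KKK^\infty_{BB})&=\frac{\pi^{(k+1)/2}}{2\Gamma(\frac32k+\frac32)},\label{eq:KZ}
\end{align}
and $V_k(\LLL^\infty_*)=2^{-k}V_k(\KKK^\infty_*)$ for $*\in\{BM,BB\}$.
\end{theorem}

The sets $\KKK^2_*$ are ellipsoids. Their intrinsic volumes were expressed by random determinants in~\cite{KZ}, and they are limits of the elliptic integrals found by Gusakova, Spodarev and Zaporozhets~\cite{GSZ}. For the other Sobolev balls, to our knowledge, only $V_1$ has been treated~\cite{KZ}. The next three theorems cover every case not contained in Theorem~\ref{theo:known}.

Let first $1<p<\infty$. Put $\Psi(x)=|x|^q/q$ when dealing with $\KKK^p_*$, and $\Psi(x)=\max(x,0)^q/q$ when dealing with $\LLL^p_*$. Define
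$$
Q(x)=1+x\Psi'(x)-\Psi(x),\qquad w(\dd x)=\Psi''(x)\,\dd x.
$$
Thus $Q=1+|x|^q/p$ for $\KKK^p_*$. For $\theta>0$ and $\tau\in\R$, let $G(x,y)$ be the Green function on $\R$ of
$$
L=-\frac{\dd^2}{\dd x^2}+\theta^2(Q+i\tau\Psi'),
$$
and put
\begin{gather*}
A(x,y)=2\theta^3\int_\R G(x,z)G(z,y)\,\dd z,\qquad S(x,y)=\theta^3(x-y)^2G(x,y),\\
R(x)=\theta^2\int_\R G(x,z)\,\dd z.
\end{gather*}
The kernels $A$ and $S$ are multiplied with each other, and applied to functions, by integration \textit{with respect to $w$}. Let $D_m=\sum_{j=0}^{m-1}A^jSA^{m-1-j}$ and
\begin{equation}\label{eq:I}
I_k(\theta,\tau)=
\begin{cases}
(D_kR)(0),&*=BM,\\
D_{k+1}(0,0),&*=BB,\\
\int R\,(D_kR)\,\dd w,&*=CBM,\\
\int (SA^k)(x,x)\,w(\dd x),&*=CBB,
\end{cases}
\qquad
J_k(\tau)=\int_0^\infty I_k(\theta,\tau)\frac{\dd\theta}{\theta}.
\end{equation}

\begin{theorem}\label{theo:exact}
Let $1<p<\infty$ and let $K$ be any of the sets $\KKK^p_*$, $\LLL^p_*$. For all $k$, the integral $J_k(\tau)$ converges absolutely and
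\begin{equation}\label{eq:exact}
V_k(K)=
\begin{cases}
N_kJ_k(0),&*\in\{BM,BB\},\\[1mm]
\displaystyle\frac{N_k}{2\pi}\lim_{l\to\infty}\int_{-l}^lJ_k(\tau)\,\dd\tau,&*\in\{CBM,CBB\}.
\end{cases}
\end{equation}
\end{theorem}

For $p=1$ the kernels become $2\times2$ matrices. Write
$$
g_+(\theta)=(\theta\tanh\theta)',\qquad g_-(\theta)=(\theta\coth\theta)',\qquad \sigma(\theta)=\frac{4\theta^2}{\sinh2\theta}.
$$

\begin{theorem}\label{theo:p1}
For all $k$ we have
\begin{align}
V_k(\KKK^1_{BM})&=\frac{\kappa_k}{k!}\int_0^\infty\frac{\theta\tanh\theta}{\cosh\theta}\Big(\tanh\theta+\frac{(2k-1)\theta}{\cosh^2\theta}\Big)g_+(\theta)^{k-2}\,\dd\theta,\label{eq:p1BM}\\
V_k(\KKK^1_{BB})&=\frac{\kappa_{k+1}}{k!}\int_0^\infty\frac{\theta^2\tanh\theta}{\cosh^2\theta}\Big(\tanh\theta+\frac{k\theta}{\cosh^2\theta}\Big)g_+(\theta)^{k-2}\,\dd\theta.\label{eq:p1BB}
\end{align}
For $\KKK^1_{CBM}$ and $\KKK^1_{CBB}$, formulae \eqref{eq:I} and \eqref{eq:exact} hold with $w$ the counting measure on two points and
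$$
A=\frac12M\begin{pmatrix}g_++g_-&g_+-g_-\\g_+-g_-&g_++g_-\end{pmatrix}M,\quad
S=M\begin{pmatrix}0&\sigma\\\sigma&0\end{pmatrix}M,\quad
R=M\binom{\tanh\theta}{\tanh\theta},
$$
where $M=\diag\big((1+i\tau)^{-1/2},(1-i\tau)^{-1/2}\big)$.
\end{theorem}

For $k=1$, \eqref{eq:p1BM} and \eqref{eq:p1BB} give the values $\pi$ and $\pi\log2$ found in~\cite{KZ}. The two Lipschitz balls missing from \eqref{eq:KZ} lead to the Gauss hypergeometric function.

\begin{theorem}\label{theo:pinf}
For all $k$ we have
\begin{align*}
V_k(\KKK^\infty_{CBM})&=\frac{\sqrt2\,\pi^{(k-1)/2}}{\Gamma(\frac32k+\frac32)}\;{}_2F_1\Big(\frac12,\frac{k+1}2;\frac{3k+3}2;\frac12\Big),\\
V_k(\KKK^\infty_{CBB})&=\frac{\pi^{k/2}}{\sqrt2\,(k+1)\Gamma(\frac32k+1)}\;{}_2F_1\Big(\frac12,\frac{k+2}2;\frac{3k+2}2;\frac12\Big).
\end{align*}
\end{theorem}

\begin{remark}
In particular, $V_1(\KKK^\infty_{CBM})=\frac43(2-\sqrt2)$ and $V_1(\KKK^\infty_{CBB})=\frac\pi2-1$. These values correct those in Proposition~1.7 of the preprint version of~\cite{KZ}. Under the constraints $\|f'\|_p\leq1$ and $\int f'=0$, the supremum of $\int f'Y$ equals $\min_{y\in\R}\|Y-y\|_q$. Theorem~1.5 of that version takes for $y$ the mean of $Y$, which is the minimizer for $q=2$ but not in general. Theorem~\ref{theo:known} is not affected.
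\end{remark}

For general $p$ we have no elementary expression for the integrand in Theorem~\ref{theo:exact}. Nevertheless, the simple shape of \eqref{eq:KZ} persists for every $p$ as $k\to\infty$.

\begin{theorem}\label{theo:asympt}
Let $K=\KKK^p_*$ with $1\leq p\leq\infty$, or $K=\LLL^p_*$ with $1<p\leq\infty$. There is a constant $C_K\in(0,\infty)$ such that, as $k\to\infty$,
$$
V_k(K)\sim\frac{C_K\,\rho^k}{\Gamma\big(\frac32k+1+\frac{b+c}2\big)},\qquad
\rho=\sqrt\pi\,\Big(\frac32\Big)^{3/2}a^{-a}\,\theta_0.
$$
The number $\theta_0$ does not depend on $*$ and is determined as follows.
\begin{enumerate}
\item For $1<p<\infty$, it is the only $\theta>0$ for which the equation
\begin{equation}\label{eq:ode}
x\psi''-2\psi'=\theta^2xQ\psi
\end{equation}
has a positive solution $\psi\in C^3(\R)$ with $\int(\psi'^2+Q\psi^2)\,\dd x<\infty$.
\item For $p=1$, it is the positive root $1.19967\ldots$ of $\theta\tanh\theta=1$.
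\item For $p=\infty$, it equals $1$ for $\KKK^\infty_*$ and $\frac12$ for $\LLL^\infty_*$.
\end{enumerate}
\end{theorem}

For $p<\infty$ the constant $C_K$ is given in \eqref{eq:CK}. The sets $\LLL^1_*$ have to be left out: by \eqref{eq:GV}, they obey the same formula with $\theta_0=1$ and an extra factor $k^{-1/2}$.

\begin{example}
For $\KKK^2_*$, the function $\psi(x)=\eee^{-x^2/4}$ solves \eqref{eq:ode} with $\theta^2=\frac12$. Hence $\rho=\frac34\sqrt{3\pi}$.
\end{example}

\begin{remark}
Theorem~\ref{theo:asympt} and the classical asymptotics of the Mittag-Leffler function give
$$
\sum_{k\geq0}V_k(K)\lambda^k\sim\tfrac23C_K(\rho\lambda)^{-(b+c)/3}\exp\big((\rho\lambda)^{2/3}\big),\quad\lambda\to+\infty.
$$
So the Steiner entire function of $K$, in the sense of Dospolova, Germanskov and Zaporozhets~\cite{DGZ}, has order $2/3$ and type $\rho^{2/3}$.
\end{remark}

\subsection{Tsirelson's theorem and the method of proof}
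Let $W$ be a standard Brownian motion in $\R^k$. A theorem of Tsirelson~\cite{Ts}, which we need only for polytopes $K\subset L^2[0,1]$, says that
$$
V_k(K)=\frac{(2\pi)^{k/2}}{k!\kappa_k}\,\E\Vol_k\Big\{\int_0^1f\,\dd W\colon f\in K\Big\}.
$$
For absolutely continuous $f$, the stochastic integral equals $\int_0^1f'(t)(W(1)-W(t))\,\dd t$ if $f(0)=0$, and $\int_0^1f'(t)(tW(1)-W(t))\,\dd t$ if $\int_0^1f=0$.

For $T>0$, let $Y$ be a standard $\R^k$-valued Brownian motion (if $b=0$) or bridge (if $b=1$) on $[0,T]$. Let $Z_T$ be the set of all vectors $\int_0^ThY\,\dd t$ with $\|h\|_{L^p[0,T]}\leq1$, where we require $\int_0^Th=0$ if $c=1$, and $h\geq0$ in the case of $\LLL^p_*$. Exhausting a Sobolev ball $K$ by polytopes, and reversing time if $b=0$, we obtain
\begin{equation}\label{eq:tsirelson}
V_k(K)=\frac{(2\pi)^{k/2}}{k!\kappa_k}\,\E\Vol_k(Z_1).
\end{equation}

We compute the right-hand side by means of a Monge--Amp\`ere measure. This cuts a one-dimensional projection of $Y$ into Brownian bridges, as in Eldan's analysis~\cite{El} of the facets of the Brownian convex hull. Each bridge then contributes a factor $A$ or $S$ through the Feynman--Kac formula.

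The closest finite-dimensional result is due to Kabluchko, Marynych and Prochno~\cite{KMP}, who wrote the intrinsic volumes of $\ell_p$-balls as one-dimensional integrals and applied Laplace's method. Sadok~\cite{Sa} treated Orlicz balls using a Laplace transform in the radius and the log-concavity provided by the Brunn--Minkowski inequality. Both devices appear below as well. In those papers the integrand factorizes over the coordinates, which does not happen for Sobolev balls.

\subsection{Applications to Brownian convex hulls}
Let $\cC_k$ be the convex hull of $\{Y(t)\colon0\leq t\leq1\}$. The closure of $Z_1$ is $\cC_k$ for $\LLL^1_*$. For $\KKK^1_*$ it is $\conv(\cC_k\cup-\cC_k)$ if $c=0$, and $\frac12(\cC_k-\cC_k)$ if $c=1$. Thus \eqref{eq:tsirelson} and Theorem~\ref{theo:p1} give the expected volumes of both symmetrizations, for the motion and for the bridge. For the motion one has $\E\Vol_k(\cC_k)=\kappa_k^2/(2\pi)^{k/2}$ by~\cite{El,KZ}, and the effect of symmetrization is as follows.

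\begin{proposition}\label{prop:hull}
Let $\cC_k$ be the convex hull of the Brownian motion in $\R^k$ on $[0,1]$, and let $\theta_0>0$ satisfy $\theta_0\tanh\theta_0=1$. As $k\to\infty$,
$$
\frac{\E\Vol_k(\conv(\cC_k\cup-\cC_k))}{\E\Vol_k(\cC_k)}\sim\frac{2\sqrt{\pi k}\,\theta_0^{k-1}}{\cosh^2\theta_0},\qquad
\frac{\E\Vol_k(\cC_k-\cC_k)}{\E\Vol_k(\cC_k)}\sim\frac{2(2\theta_0)^k}{\cosh^2\theta_0}.
$$
For every $k$, the first ratio equals the integral in \eqref{eq:p1BM}.
\end{proposition}

For $k=2$ that integral is $3\mathsf G-\frac12$, where $\mathsf G$ is Catalan's constant. So the planar symmetric hull, whose mean perimeter was found by Biane and Letac~\cite{BL}, has mean area $\frac\pi4(6\mathsf G-1)$.

\section{Sobolev balls and Green functions: Proof of Theorem~\ref{theo:exact}}\label{sec:exact}

\subsection{A Laplace transform}
Put $n=k+c$. Define an $\R^n$-valued process by $X=Y$ if $c=0$ and $X=(1,Y)$ if $c=1$. For a lower semicontinuous convex function $\Phi\colon\R\to[0,\infty]$ with $\Phi(0)=0$, let
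$$
H(z)=\inf\Big\{\int_0^T\Phi(h)\,\dd t\colon h\in L^1[0,T],\ \int_0^ThX\,\dd t=z\Big\},\quad z\in\R^n.
$$
If $c=1$, write $z=(\zeta,y)\in\R\times\R^k$ and define
\begin{equation}\label{eq:cV}
\cV(\zeta)=\frac{2^{k/2}}{\pi^{b/2}k!\kappa_k}\int_0^\infty\eee^{-T}T^{\gamma-1}\,\E\int_{\R^k}\eee^{-H(\zeta,y)}\,\dd y\,\dd T
\end{equation}
and $\widehat\cV(\tau)=\int_\R\eee^{-i\tau\zeta}\cV(\zeta)\,\dd\zeta$. If $c=0$, the variable $\zeta$ is absent. We then take $\tau=0$ and denote the number \eqref{eq:cV} by both $\cV(0)$ and $\widehat\cV(0)$.

With $\KKK^p_*$ we associate $\Phi(y)=|y|^p/p$. For $p=\infty$ this means $0$ on $[-1,1]$ and $+\infty$ elsewhere. For $\LLL^p_*$ we redefine $\Phi$ to be $+\infty$ on $(-\infty,0)$.

\begin{lemma}\label{lem:laplace}
Let $1\leq p\leq\infty$ and let $\Phi$ be associated with a Sobolev ball $K$. Then $V_k(K)=N_k\cV(0)<\infty$. If $c=1$, the function $\cV$ is even, log-concave, continuous and integrable.
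\end{lemma}

\begin{proof}
The set $(ps)^{1/p}Z_T$ lies between $\{H(0,\cdot)<s\}$ and $\{H(0,\cdot)\leq s\}$. Integrating the volumes against $\eee^{-s}\dd s$ shows that the inner integral in \eqref{eq:cV} at $\zeta=0$ equals $p^{k/p}\Gamma(\frac kp+1)\Vol_k(Z_T)$. By Brownian scaling, $Z_T$ is distributed as $T^aZ_1$. Now \eqref{eq:tsirelson} gives the first claim. Finiteness holds because $Z_1$ lies in the ball of radius $\max|Y|$.

Let $c=1$. Denote by $K(T,s,\zeta)$ the set of absolutely continuous $f$ on $[0,1]$ which satisfy the condition $BM$ (if $b=0$) or $BB$ (if $b=1$), and for which
$$
\int_0^1T\Phi(f'/T)\,\dd t\leq s,\qquad f(1)-f(0)=\zeta.
$$
The same argument, after rescaling time to $[0,1]$, gives
$$
\cV(\zeta)=\pi^{-(k+b)/2}\int_0^\infty\!\!\int_0^\infty\eee^{-T-s}\,T^{k/2+\gamma-1}V_k(K(T,s,\zeta))\,\dd s\,\dd T.
$$
This function is even and positive. Since $\Phi(y)\geq|y|-1$, every $f\in K(T,s,\zeta)$ satisfies $|\zeta|\leq\|f'\|_1\leq s+T$. Hence $\cV$ is bounded and integrable.

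The constraints are jointly convex in $(T,s,\zeta,f)$. The functional $V_k^{1/k}$ is concave under Minkowski combinations of non-empty convex sets~\cite[Section~7.4]{Sch}, and this passes to Hilbert space by taking suprema. Therefore $V_k(K(T,s,\zeta))$ is log-concave in $(T,s,\zeta)$. As $k/2+\gamma-1\geq0$, Pr\'ekopa's theorem shows that $\cV$ is log-concave, and hence continuous.
\end{proof}

In particular, for $c=1$ the function $\cV$ has bounded variation, and the Dirichlet--Jordan theorem gives
\begin{equation}\label{eq:inversion}
\cV(0)=\frac1{2\pi}\lim_{l\to\infty}\int_{-l}^l\widehat\cV(\tau)\,\dd\tau.
\end{equation}

\subsection{Two changes of variables}
Let $F$ be a finite convex function on $\R^n$ with Legendre transform $F^*$. Its Monge--Amp\`ere measure $B\mapsto\Vol_n(\partial F(B))$ is the image of the Lebesgue measure on $\dom F^*$ under the almost everywhere defined map $\nabla F^*$. It has density $\det\nabla^2F$ if $F\in C^2$, and it is vaguely continuous under locally uniform convergence of $F$; see~\cite[Chapter~1]{Gu}.

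Let $\Delta_T=\{0<t_1<\dots<t_n<T\}$, and for $t\in\Delta_T$ write $[X]_t=|\det(X(t_1),\dots,X(t_n))|$.

\begin{lemma}\label{lem:MA}
Let $X\colon[0,T]\to\R^n$ and $\eta_0\colon[0,T]\to\R$ be continuous. Let $\Psi\colon\R\to\R$ be any convex function and let the measure $w$ be its second derivative. Put
$$
\eta=\eta_0+\langle u,X\rangle,\qquad F(u)=\int_0^T\Psi(\eta(s))\,\dd s,\quad u\in\R^n.
$$
If $[X]_t\neq0$ and $x\in\R^n$, let $u(t,x)$ be the vector $u$ for which $\eta(t_j)=x_j$, $1\leq j\leq n$. Then the Monge--Amp\`ere measure of $F$ is the image of the measure $[X]_t\,\dd t\,w^{\otimes n}(\dd x)$ on $\Delta_T\times\R^n$ under the map $u(t,x)$.
\end{lemma}

\begin{proof}
If $\Psi\in C^2$, the Cauchy--Binet formula gives
$$
\det\nabla^2F(u)=\int_{\Delta_T}[X]_t^2\prod_{j=1}^n\Psi''(\eta(t_j))\,\dd t.
$$
The claim follows because $\dd x=[X]_t\,\dd u$ for fixed $t$. In general, mollify $\Psi$. The functions $F$ then converge locally uniformly and the measures $w^{\otimes n}$ converge vaguely. For $\varphi\in C_c(\R^n)$, the function $x\mapsto\varphi(u(t,x))$ is continuous, with support in a compact set independent of $t$. So we can pass to the limit by dominated convergence in $t$.
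\end{proof}

Note that if $\eta$ spends zero time at the atoms of $w$, then $F$ is differentiable at $u$ and $\nabla F(u)=\int_0^T\Psi'(\eta)X\,\dd s$.

\begin{lemma}\label{lem:gauss}
Let $\Xi$ be a $k\times k$ matrix with independent $N(0,\Sigma)$ columns, where $\det\Sigma>0$. Let $\mathsf n_r$ be the density of $N(0,r^2\Sigma)$. Then $\E|\det\Xi|=k!\kappa_k(2\pi)^{-k/2}\sqrt{\det\Sigma}$. Moreover, for $d\in\R^k\setminus\{0\}$ and bounded measurable $\varphi$,
$$
\E\big[|\det\Xi|\,\varphi(|\Xi^{-1}d|)\big]=k!\kappa_k\,\langle d,\Sigma^{-1}d\rangle\det\Sigma\int_0^\infty\varphi(r)\,r^{k-3}\,\mathsf n_r(d)\,\dd r.
$$
\end{lemma}

\begin{proof}
By a linear change of variables we may assume that $\Sigma$ is the identity and $d=(0,\dots,0,|d|)$. Then $|\det\Xi|$ is the product of the distances from each row to the span of the preceding ones. These are independent $\chi$-variables with $k,\dots,1$ degrees of freedom, which gives the first formula. If $y$ is the last distance, then $|\Xi^{-1}d|=|d|/y$. After weighting by $|\det\Xi|$ and normalizing, $y$ has density $y\eee^{-y^2/2}$. It remains to substitute $y=|d|/r$.
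\end{proof}

\subsection{Proof of Theorem~\ref{theo:exact}}\label{subsec:proof_exact}
By Lemma~\ref{lem:laplace} and \eqref{eq:inversion}, it is enough to prove that
\begin{equation}\label{eq:master}
\widehat\cV(\tau)=J_k(\tau).
\end{equation}
For $\tau=0$ all integrands below are non-negative, and the total integral $\widehat\cV(0)$ is finite. They dominate the integrands for other $\tau$. This justifies every use of Fubini's theorem and gives the absolute convergence of $J_k$.

\vspace*{2mm}
\noindent\textsc{Step 1: Passing to the dual variable.}
We have $\Psi=\Phi^*$. Take $\eta_0=0$ in Lemma~\ref{lem:MA}. The function $H$ is convex, and it is lower semicontinuous because the sets $\{h\colon\int\Phi(h)\leq s\}$ are weakly compact in $L^1$. Pointwise maximization over $h$ gives $H^*=F$, so $H=F^*$. At $z=\nabla F(u)$ we therefore have
$$
H(z)=\langle u,z\rangle-F(u)=\int_0^T(Q(\eta)-1)\,\dd s,
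$$
and $\zeta=\int_0^T\Psi'(\eta)\,\dd s$ if $c=1$. Since $F$ is differentiable, Lemma~\ref{lem:MA} yields
\begin{equation}\label{eq:step1}
\widehat\cV(\tau)=\frac{2^{k/2}}{\pi^{b/2}k!\kappa_k}\int_0^\infty\!\!\int_{\Delta_T}\!\int_{\R^n}T^{\gamma-1}\,\E\Big[[X]_t\,\eee^{-\int_0^T(Q+i\tau\Psi')(\eta)\dd s}\Big]w^{\otimes n}(\dd x)\,\dd t\,\dd T,
\end{equation}
where $\eta=\langle u(t,x),X\rangle$.

\vspace*{2mm}
\noindent\textsc{Step 2: The expectation.}
Fix $T,t,x$. The path $\eta$ is pinned at the points $(t_j,x_j)$. We add the pinned point $(0,0)$ if $c=0$, and also $(T,0)$ if $*=BB$. If $*=CBB$, we extend $Y$ periodically and add $(t_1+T,x_1)$; recall that $Y(t_1+\cdot)-Y(t_1)$ is again a Brownian bridge. In every case there are $m=k+b$ pairs of consecutive pinned points, which we call \textit{links}. Let $s_j$ and $d_j$ be the duration and the displacement of the $j$-th link. Outside the links there is one \textit{free end} for $BM$, there are two for $CBM$, and there are none if $b=1$.

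Let $\Xi$ be the matrix whose rows are the increments of $Y$ over the first $k$ links, and let $d=(d_1,\dots,d_k)$. We have $d\neq0$ for almost all $x$. Further, $[X]_t=|\det\Xi|$, and the last $k$ coordinates of $u(t,x)$ form the vector $\Xi^{-1}d$. The columns of $\Xi$ are independent with covariance $\Sigma=(s_j\delta_{jl}-b\,s_js_l/T)_{j,l\leq k}$, so that
\begin{equation}\label{eq:Sigma}
\begin{gathered}
\det\Sigma=T^{-b}\prod_{j=1}^ms_j,\qquad\langle d,\Sigma^{-1}d\rangle=\sum_{j=1}^m\frac{d_j^2}{s_j},\\
\mathsf n_r(d)=(r\sqrt{2\pi T})^b\prod_{j=1}^m\frac{\eee^{-d_j^2/(2r^2s_j)}}{r\sqrt{2\pi s_j}}.
\end{gathered}
\end{equation}
Given $\Xi$, the path $\eta$ consists of independent Brownian bridges on the links and Brownian motions on the free ends. All of them have variance parameter $r^2$, where $r=|\Xi^{-1}d|$.

Put $\theta=\sqrt2/r$, and let $P_s(x,y)$ be the kernel of $\exp(-s\theta^{-2}L)$. Let $\Pi$ be the product of the kernels $P_{s_j}$, evaluated at the ends of the links, and of one factor $\int P_s(x',y)\,\dd y$ for each free end of duration $s$ attached at height $x'$. By the Feynman--Kac formula, Lemma~\ref{lem:gauss} and \eqref{eq:Sigma}, the expectation in \eqref{eq:step1} equals
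$$
k!\kappa_k\Big(\frac{2\pi}T\Big)^{b/2}\int_0^\infty r^{m-3}\,\Pi\,\sum_{j=1}^md_j^2\prod_{l\neq j}s_l\;\dd r.
$$
Hence the integrand of \eqref{eq:step1}, including the constant in front, is
\begin{equation}\label{eq:step2}
T^{\gamma-1-b/2}\int_0^\infty\Pi\,\sum_{j=1}^m\theta d_j^2\prod_{l\neq j}\frac{2s_l}\theta\;\frac{\dd\theta}\theta.
\end{equation}

\vspace*{2mm}
\noindent\textsc{Step 3: The time integrals.}
The integrals of $P_s$ and $sP_s$ over $s>0$ are the kernels of $\theta^2L^{-1}$ and $\theta^4L^{-2}$. Thus
$$
\int_0^\infty\frac{2s}\theta P_s\,\dd s=A,\quad
\int_0^\infty\theta(x-y)^2P_s\,\dd s=S,\quad
\int_0^\infty\!\!\int_\R P_s(\cdot,y)\,\dd y\,\dd s=R.
$$
If $*\neq CBB$, the exponent of $T$ in \eqref{eq:step2} is zero, and integrating over $(T,t)$ means integrating each duration freely over $(0,\infty)$. Integration over $x$ then gives \eqref{eq:master}.

If $*=CBB$, the exponent is $-1$. Use the variables $s_1,\dots,s_{k+1}$ and $t_1\in(0,s_{k+1})$. Integration over $t_1$ turns $1/T$ into $s_{k+1}/T$. The rest of the integrand is invariant under cyclic permutations of the links, so this factor may be replaced by $1/(k+1)$. We obtain $\frac1{k+1}\int D_{k+1}(x,x)\,w(\dd x)=I_k(\theta,\tau)$ under the $\theta$-integral, which proves \eqref{eq:master}. \hfill$\Box$

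\section{Special cases $p=1,\infty$: Proof of Theorems~\ref{theo:p1} and~\ref{theo:pinf}}

\subsection{Total variation balls}\label{subsec:p1}
We approximate $\Phi(y)=|y|$ by functions for which $G$ is elementary.

\vspace*{2mm}
\noindent\textsc{Step 1: Truncation.}
For $\beta\geq1$, let $\Phi_\beta$ equal $|y|$ on $[-\beta,\beta]$ and $+\infty$ elsewhere. The corresponding objects are
$$
\Psi(x)=\beta\max(|x|-1,0),\qquad Q=1+\beta\mathbf 1_{\{|x|>1\}},\qquad w=\beta(\delta_1+\delta_{-1}).
$$
As $\beta\uparrow\infty$, the functions $H_\beta$ decrease to $H$. Indeed, both $H$ and the limit are a.s.\ norms, with the same dual norm $\max|\langle u,X\rangle|$. So $\cV_\beta\uparrow\cV$.

We repeat the argument of Section~\ref{subsec:proof_exact}. If $d\neq0$, the path $\eta$ a.s.\ spends zero time at $\pm1$. Then $F$ is differentiable at $u(t,x)$ and nothing changes. The equality $d=0$ occurs only for $c=1$ and $x=\pm(1,\dots,1)$, in which case $u(t,x)=(\pm1,0)$. These $x$ contribute nothing to $I_k$, because $S$ vanishes on the diagonal. Consequently, $J_{k,\beta}$ is the Fourier transform of $\cV_\beta-\cV_\beta^\circ$. Here $\cV^\circ_\beta=0$ if $c=0$, while for $c=1$ it is the contribution to \eqref{eq:cV} of the sets
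$$
\partial F(\pm1,0)=\Big\{\pm\int_0^ThX\,\dd t\colon0\leq h\leq\beta\Big\}.
$$
On these sets $H_\beta=|\zeta|$. Up to null sets, they increase to the cones over $\pm(\{1\}\times\conv Y([0,T]))$. Using \eqref{eq:tsirelson} and \eqref{eq:GV} for the expected volume of the base, we find that $\cV^\circ_\beta$ increases almost everywhere to
$$
\cV^\circ(\zeta)=\frac{|\zeta|^k\eee^{-|\zeta|}}{(k+1)^b\,k!}.
$$
Thus, with $\cV^\circ=0$ if $c=0$,
\begin{equation}\label{eq:p1limit}
\lim_{\beta\to\infty}J_{k,\beta}=\widehat\cV-\widehat{\cV^\circ},\qquad\cV^\circ(0)=0,\qquad|\widehat{\cV^\circ}|\leq2.
\end{equation}

\vspace*{2mm}
\noindent\textsc{Step 2: The kernels.}
Bold letters denote restrictions to $\{1,-1\}$, and $\mathbf 1=(1,1)^\top$. Let $\nu=\diag(\nu_+,\nu_-)$ with $\nu_\pm=\theta\sqrt{1+\beta(1\pm i\tau)}$. Let $\cN$ be the matrix with eigenvectors $(1,1)^\top$, $(1,-1)^\top$ and respective eigenvalues $\theta\tanh\theta$, $\theta\coth\theta$. Its off-diagonal entries are $-\theta/\sinh2\theta$.

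For $y=\pm1$, the function $G(\cdot,y)$ is a combination of $\cosh\theta x$ and $\sinh\theta x$ on $[-1,1]$, and a multiple of $\eee^{-\nu_\pm|x|}$ for $\pm x\geq1$. Matching the derivatives at $\pm1$ gives
$$
\mathbf G=(\cN+\nu)^{-1},\qquad (G(0,y))_{y=\pm1}=\frac{\mathbf G\mathbf 1}{2\cosh\theta}.
$$
To find $A$, use $L^{-2}=-\partial_\lambda(L+\lambda)^{-1}|_{\lambda=0}$. Adding $\lambda$ replaces $\theta$ in $\cN$ and in $\cosh\theta$ by $\sqrt{\theta^2+\lambda}$, and $\nu$ by $\sqrt{\nu^2+\lambda}$. With $M_\beta=\sqrt\beta\,\theta\,\mathbf G$ and $\cN'=\partial_\theta\cN$ we obtain
\begin{gather*}
\beta\mathbf A=M_\beta(\cN'+\theta\nu^{-1})M_\beta,\qquad
\sqrt\beta\,\mathbf R=M_\beta(\tanh\theta+\theta\nu^{-1})\mathbf 1,\\
\sqrt\beta\,A(0,\cdot)=\frac{(\theta\tanh\theta\,M_\beta+\sqrt\beta\,\mathbf A)\mathbf 1}{2\cosh\theta},\\
\beta S(1,-1)=\frac{\beta\theta^2\sigma(\theta)}{\det(\cN+\nu)},\qquad
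\sqrt\beta\,S(0,\cdot)=\frac{\theta^2M_\beta\mathbf 1}{2\cosh\theta}.
\end{gather*}
The powers of $\beta$ on the left absorb exactly the weights of $w$ in \eqref{eq:I}. As $\beta\to\infty$ we have $M_\beta\to M$ and $\theta\nu^{-1}\to0$. Hence $\beta\mathbf A$, $\beta\mathbf S$ and $\sqrt\beta\,\mathbf R$ converge to the $A$, $S$ and $R$ of Theorem~\ref{theo:p1}. For $\tau=0$, the two remaining quantities converge to
\begin{equation}\label{eq:p1zero}
A(0,\pm1):=\frac{\theta\tanh\theta}{2\cosh\theta},\qquad S(0,\pm1):=\frac{\theta^2}{2\cosh\theta}.
\end{equation}

\vspace*{2mm}
\noindent\textsc{Step 3: The limit.}
For $\tau=0$ we have $\cN\geq0$, so $\|M_\beta\|\leq1$ and $\det(\cN+\nu)\geq\beta\theta^2$. Therefore the rescaled values of $A$ and $R$ are bounded uniformly in $\beta$ and $\theta$, and those of $S$ are at most $C\theta\eee^{-\theta/2}$. Every term of $I_{k,\beta}$ contains a factor $S$, and $|I_{k,\beta}(\theta,\tau)|\leq I_{k,\beta}(\theta,0)$. By dominated convergence, the limit in \eqref{eq:p1limit} is the function $J_k$ formed with the limiting matrices.

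Lemma~\ref{lem:laplace}, together with Fourier inversion of $\cV-\cV^\circ$ if $c=1$, now gives \eqref{eq:exact}. For $\tau=0$, the vector $\mathbf 1$ is an eigenvector of $A$ and $S$ with eigenvalues $g_+$ and $\sigma$. So for $*=BM$ and $*=BB$, respectively, $I_k(\theta,0)$ is the derivative at $\varepsilon=0$ of
$$
\frac{\theta\tanh\theta+\varepsilon\theta^2}{\cosh\theta}(g_++\varepsilon\sigma)^{k-1}\tanh\theta
\quad\text{and}\quad
\frac{(\theta\tanh\theta+\varepsilon\theta^2)^2}{2\cosh^2\theta}(g_++\varepsilon\sigma)^{k-1}.
$$
Since $N_k=\kappa_{k+b}/k!$ in these cases, \eqref{eq:p1BM} and \eqref{eq:p1BB} follow. \hfill$\Box$

\subsection{Lipschitz balls}
Let $p=\infty$ and $c=1$. Then $\eee^{-H}$ is the indicator of the zonoid $Z=\{\int_0^ThX\,\dd t\colon|h|\leq1\}$. Apply Lemma~\ref{lem:MA} with $\Psi(x)=|x|$ and $w=2\delta_0$, taking for $\eta_0$ an independent copy of one coordinate of $Y$. This is a continuous version of Shephard's dissection of a zonotope into parallelotopes~\cite{Sh}. The function $F$ differs from the support function of $Z$ by a bounded amount, so $\dom F^*=Z$.

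Fix $t$, take $u=u(t,0)$, and condition on the increments of $(\eta_0,Y)$ over the links. Then $\eta$ consists of independent Brownian bridges from $0$ to $0$ and, for $*=CBM$, two Brownian motions started at $0$. Their common variance parameter is at least $1$. In particular, $F$ is a.s.\ differentiable at $u(t,0)$, and
$$
\int_Z\eee^{-i\tau\zeta}\,\dd z=2^{k+1}\int_{\Delta_T}[X]_t\exp\Big(-i\tau\int_0^T\sgn\eta\,\dd s\Big)\dd t\quad\text{a.s.}
$$
By L\'evy's laws, the integral of $\sgn\eta$ over a piece of duration $s$ is uniform on $[-s,s]$ for a bridge and arcsine distributed on $[-s,s]$ for a free end, whatever the variance parameter is. The characteristic function of the latter law, integrated against $\eee^{-s}\dd s$, gives $(1+\tau^2)^{-1/2}$.

Insert the value of $\E[X]_t$ from Lemma~\ref{lem:gauss} and \eqref{eq:Sigma}, and integrate over the durations as in Step~3 of Section~\ref{subsec:proof_exact}. We get
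$$
\widehat\cV(\tau)=\frac{2\lambda(\tau)^k}{1+\tau^2}\quad(*=CBM),\qquad
\widehat\cV(\tau)=\frac{\lambda(\tau)^{k+1}}{k+1}\quad(*=CBB),
$$
where, for $\tau=\tan\alpha$ with $|\alpha|<\pi/2$,
$$
\lambda(\tau)=\frac2{\sqrt\pi}\int_0^\infty\eee^{-s}\sqrt s\,\frac{\sin\tau s}{\tau s}\,\dd s=\frac{\cos^{3/2}\alpha}{\cos(\alpha/2)}.
$$
Substituting $y=1-\cos\alpha$ in \eqref{eq:inversion} shows that $\cV(0)$ equals, respectively,
$$
\frac{\sqrt2}\pi\int_0^1\frac{(1-y)^{3k/2}\,\dd y}{\sqrt y\,(1-y/2)^{(k+1)/2}}
\quad\text{and}\quad
\frac1{\sqrt2\,\pi(k+1)}\int_0^1\frac{(1-y)^{(3k-1)/2}\,\dd y}{\sqrt y\,(1-y/2)^{(k+2)/2}}.
$$
Euler's integral for ${}_2F_1$ and Lemma~\ref{lem:laplace} complete the proof of Theorem~\ref{theo:pinf}. \hfill$\Box$

\section{Intrinsic volumes of large order: Proof of Theorem~\ref{theo:asympt}}

We apply Laplace's method to $J_k$. The main point is that the top eigenvalue of $A$ has a unique and non-degenerate maximum in $\theta$. This will follow from a differential equation.

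\subsection{Estimates for the kernels}
In this subsection and the next, $1<p<\infty$ and $\tau=0$ unless stated otherwise. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R,\dd x)$. We write $G$ also for the operator $L^{-1}$, and $w$ also for the density $\Psi''$. Note that
$$
Q'=xw,\qquad w\leq qQ/x^2,\qquad|\Psi'|\leq Q,\qquad\int Q^{-1}\dd w<\infty.
$$
Let $\cE(f)=\int(f'^2+\theta^2Qf^2)\,\dd x$, and let $\cD$ be the space of functions with $\cE(f)<\infty$. As $Q\geq1$, every non-zero solution of $Lh=0$ grows exponentially at $+\infty$ or at $-\infty$. We use this fact in the following form:
\begin{equation}\label{eq:unique}
Lh=0\quad\text{and}\quad h/(1+|x|)\in L^2(\R)\quad\text{imply}\quad h=0.
\end{equation}
Let $\Lambda(\theta)$ be the norm of the positive semidefinite operator $A$ on $L^2(w)$.

\begin{lemma}\label{lem:bounds}
With $G_x=G(\cdot,x)$ we have
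\begin{equation}\label{eq:S}
S(x,y)=2\theta^3\big(\langle G_x,G_y\rangle-4\langle G_x',GG_y'\rangle\big).
\end{equation}
For all $\theta>0$ and all real $\tau$,
\begin{equation}\label{eq:bounds}
|A(x,y)|,\ |S(x,y)|\leq\frac6{\sqrt{Q(x)Q(y)}},\qquad|R(x)|\leq\frac2{\sqrt{Q(x)}}.
\end{equation}
Moreover, $\Lambda(\theta)\leq C\min(\theta,1/\theta)^\varepsilon$ for some $C,\varepsilon>0$.
\end{lemma}

\begin{proof}
Put $h=(x-y)G_y$. Then $Lh=-2G_y'$ and $L((x-y)h)=2G_y-4h'$. Applying \eqref{eq:unique} twice gives $h=-2GG_y'$ and $(x-y)^2G_y=G(2G_y+8(GG_y')')$. This is \eqref{eq:S}. For $f\in H^1(\R)$ we have
$$
\cE(Gf')=\langle f',Gf'\rangle=-\langle f,(Gf')'\rangle\leq\|f\|\,\cE(Gf')^{1/2},
$$
so $0\leq\langle f',Gf'\rangle\leq\|f\|^2$. The bilinear form in parentheses in \eqref{eq:S} thus has norm at most $3$ on $L^2(\R)$, and $S(x,y)\leq3\sqrt{A(x,x)A(y,y)}$.

The function $Q$ does not decrease as one moves away from $0$. Integrating $2|ff'|$ from $x$ outwards therefore gives
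\begin{equation}\label{eq:sup}
f(x)^2\leq\frac{\cE(f)}{\theta\sqrt{Q(x)}},\qquad\text{hence}\qquad G(x,x)=\sup_{f\in\cD\setminus\{0\}}\frac{f(x)^2}{\cE(f)}\leq\frac1{\theta\sqrt{Q(x)}}.
\end{equation}
By the maximum principle, $0<G(x,y)\leq G(x,x)\eee^{-\theta|x-y|}$. Hence
$$
A(x,x)\leq2\theta^2G(x,x)^2\leq2/Q(x),\qquad R(x)\leq2\theta G(x,x).
$$
This proves \eqref{eq:bounds} for $\tau=0$. For other real $\tau$, the Feynman--Kac formula shows that $|G|$ is dominated by its value at $\tau=0$.

Let $\theta\leq1$ and $\ell=\theta^{-2/(q+2)}$. By \eqref{eq:sup}, $G(\ell,\ell)\leq\sqrt p\,\ell$. Since $f(x)^2\leq2f(\ell)^2+2|x-\ell|\cE(f)$, we have $G(x,x)\leq C\ell$ on $[-\ell,\ell]$. Thus
$$
\Lambda\leq\int A(x,x)\,w(\dd x)\leq C\theta^2\ell^{q+1}+\int_{|x|>\ell}\frac{2q}{x^2}\,\dd x\leq\frac C\ell.
$$
Finally, let $\theta\geq1$. For every $\delta>0$, splitting the integral at $|x|=\delta$ and using \eqref{eq:sup} gives
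\begin{equation}\label{eq:embed}
\int f^2\,\dd w\leq\Big(\frac{2\delta^{q-1}}\theta+\frac q{\theta^2\delta^2}\Big)\cE(f).
\end{equation}
The constant on the right bounds the norm of the operator with kernel $G$ on $L^2(w)$. Since $L\geq\theta^2$, we have $A\leq2\theta G$ as quadratic forms on $L^2(w)$. The choice $\delta=\theta^{-1/(q+1)}$ yields $\Lambda\leq C\theta^{-(q-1)/(q+1)}$.
\end{proof}

\subsection{The top eigenvalue}
By \eqref{eq:bounds}, $A$ is a Hilbert--Schmidt operator on $L^2(w)$, and its kernel is strictly positive. By Jentzsch's theorem, $\Lambda$ is a simple eigenvalue with a positive eigenfunction $\psi$. We normalize it by $\int\psi^2\dd w=1$ and extend it to $\R$ by $\psi=A\psi/\Lambda$. Put
$$
\sigma(\theta)=\int\psi\,(S\psi)\,\dd w>0.
$$
The map $L\colon\cD\to\cD^*$ is a polynomial in $(\theta,\tau)$ and is invertible for $\tau=0$. By \eqref{eq:embed}, $\cD$ embeds continuously into $L^2(w)$. So $A$ is holomorphic in operator norm near every point $(\theta,0)$. By analytic perturbation theory~\cite[Chapter~VII]{Ka}, the eigenvalue and its spectral projection have holomorphic continuations there. We denote the continued eigenvalue by $\Lambda(\theta,\tau)$.

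By \eqref{eq:bounds} and dominated convergence, $S$ is continuous in Hilbert--Schmidt norm, and $R$, $A(0,\cdot)$, $S(0,\cdot)$ are continuous in $L^2(w)$, as functions of real $(\theta,\tau)$.

\begin{proposition}\label{prop:eigen}
For all $\theta>0$ we have
\begin{equation}\label{eq:key}
\theta^2\Lambda'(\theta)=\sigma(\theta)\,(\Lambda(\theta)-\theta).
\end{equation}
The function $\Lambda$ has exactly one critical point $\theta_0$, at which it attains its maximum, and
\begin{equation}\label{eq:max}
\Lambda(\theta_0)=\theta_0,\qquad\Lambda''(\theta_0)=-\sigma(\theta_0)/\theta_0^2.
\end{equation}
This point is characterized by part (1) of Theorem~\ref{theo:asympt}.
\end{proposition}

\begin{proof}
\textsc{Step 1: The differential equation.}
Let $\phi=G(w\psi)$. Then $\phi,\psi\in\cD$ and
$$
L\phi=w\psi,\qquad L\psi=\frac{2\theta^3}\Lambda\phi,\qquad\Lambda=2\theta^3\|\phi\|^2,\qquad\sigma=\Lambda-8\theta^3\langle\phi',G\phi'\rangle,
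$$
the last identity by \eqref{eq:S}. In particular, $\phi\in C^1$ and $\psi\in C^3$. Since $\theta\partial_\theta G=-2\theta^2GQG$, first-order perturbation theory gives $\theta\Lambda'=3\Lambda-4\Lambda\int\theta^2Q\psi\phi\,\dd x$. Testing $L\phi=w\psi$ against $\psi$ gives $\langle\psi',\phi'\rangle+\int\theta^2Q\psi\phi\,\dd x=1$. Hence
\begin{equation}\label{eq:HF}
\theta\Lambda'=\Lambda\,(4\langle\psi',\phi'\rangle-1).
\end{equation}
Because $Q'=xw$, we have, in the sense of distributions,
$$
L\psi'=\frac{2\theta^3}\Lambda\phi'-\theta^2xw\psi,\qquad L(x\phi)=xw\psi-2\phi'.
$$
Eliminating $xw\psi$ and using \eqref{eq:unique}, we obtain
\begin{equation}\label{eq:intertwine}
\psi'+\theta^2x\phi=2\theta^2\Big(\frac\theta\Lambda-1\Big)G\phi'.
\end{equation}
In particular $x\phi\in L^2(\R)$, so $\langle x\phi,\phi'\rangle=-\frac12\|\phi\|^2$. The scalar product of \eqref{eq:intertwine} with $4\phi'$ reads
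$$
4\langle\psi',\phi'\rangle-\frac\Lambda\theta=\Big(\frac\theta\Lambda-1\Big)\frac{\Lambda-\sigma}\theta.
$$
So $4\langle\psi',\phi'\rangle-1=\sigma(\Lambda-\theta)/(\theta\Lambda)$, and \eqref{eq:HF} becomes \eqref{eq:key}.

\vspace*{2mm}
\noindent\textsc{Step 2: The maximum.}
By Lemma~\ref{lem:bounds}, $\Lambda$ attains its maximum. By \eqref{eq:key}, every critical point satisfies \eqref{eq:max} and is therefore a strict local maximum. Two such points would have a local minimum between them. Hence there is only one.

\vspace*{2mm}
\noindent\textsc{Step 3: The characterization.}
At $\theta=\theta_0$, \eqref{eq:intertwine} says that $\psi'=-\theta^2x\phi$. Together with $L\psi=2\theta^2\phi$, this is \eqref{eq:ode}.

Conversely, let $\psi$ be a solution as in Theorem~\ref{theo:asympt} for some $\theta>0$. Then $\psi'(0)=0$, so $\phi:=-\psi'/(\theta^2x)$ lies in $C^1(\R)\cap L^2(\R)$, and $L\psi=2\theta^2\phi$. Differentiating this identity and inserting $\psi'=-\theta^2x\phi$ gives $L\phi=w\psi$ for $x\neq0$. Since $\phi\in C^1$, this holds on $\R$ in the sense of distributions. By \eqref{eq:unique}, $\phi=G(w\psi)$ and $A\psi=2\theta^3G\phi=\theta\psi$. A positive eigenfunction cannot be orthogonal to the top one. Thus $\Lambda(\theta)=\theta$, and \eqref{eq:key} forces $\theta=\theta_0$.
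\end{proof}

For the sets $\KKK^p_*$, the reflection $x\mapsto-x$ shows that $\Lambda(\theta,\tau)$ is even in $\tau$.

\begin{lemma}\label{lem:v}
For the sets $\KKK^p_*$, the number $v=-\partial_\tau^2\log\Lambda(\theta_0,0)$ is positive.
\end{lemma}

\begin{proof}
Let $\theta=\theta_0$ and $\tau=-is$ with $s$ real and small. Then $L$ is self-adjoint and positive; denote its inverse by $G^{(s)}$. With $\psi,\phi$ taken at $s=0$, the variational principle and the Cauchy--Schwarz inequality give
$$
\Lambda(\theta_0,-is)\geq2\theta_0^3\|G^{(s)}(w\psi)\|^2\geq\theta_0\,\mu(s)^2,\qquad\mu(s):=\frac{\langle\phi,G^{(s)}(w\psi)\rangle}{\|\phi\|^2}.
$$
The functions $\phi$ and $w\psi$ are non-negative and even. By the Feynman--Kac formula, $\mu$ is the moment generating function of a symmetric random variable, namely the integral of $\Psi'$ along a weighted Brownian path. This variable is not a.s.\ zero. Hence $\mu(s)\geq1+\varepsilon s^2$ for some $\varepsilon>0$, and $v>0$.
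\end{proof}

\subsection{Proof of Theorem~\ref{theo:asympt} and Proposition~\ref{prop:hull}}
For $p=\infty$, the claim follows from Theorems~\ref{theo:known} and~\ref{theo:pinf}. Indeed, by dominated convergence both hypergeometric series tend to $\sum_j\frac{(1/2)_j}{j!}6^{-j}=\sqrt{6/5}$. Let $p<\infty$ from now on.

\vspace*{2mm}
\noindent\textsc{Step 1: Spectral data for $p=1$.}
We use the matrices of Theorem~\ref{theo:p1} and the values \eqref{eq:p1zero}. The eigenvalues of $A$ solve $(\Lambda-g_+)(\Lambda-g_-)+\tau^2\Lambda^2=0$. We have $g_-\geq0$ and $g_+-g_-=-(2\theta/\sinh2\theta)'>0$. So for $\tau=0$ the top eigenvalue $\Lambda=g_+$ is simple, $\psi=\mathbf 1/\sqrt2$, and the two definitions of $\sigma$ agree. Since $g_+'=2(1-\theta\tanh\theta)/\cosh^2\theta$, the function $\Lambda$ increases up to the root $\theta_0$ of $\theta\tanh\theta=1$ and decreases afterwards. Direct substitution gives \eqref{eq:max} and, at $\theta_0$,
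\begin{equation}\label{eq:p1data}
\sigma=\frac{2\theta_0^3}{\cosh^2\theta_0},\quad v=2\sinh^2\theta_0,\quad\psi(0)=\frac1{\sqrt2\,\theta_0\cosh\theta_0},\quad\int\psi R\,\dd w=\frac{\sqrt2}{\theta_0}.
\end{equation}

\vspace*{2mm}
\noindent\textsc{Step 2: Laplace's method.}
Let $1\leq p<\infty$. For $k\geq3$ and all real $\tau$,
$$
|I_k(\theta,\tau)|\leq I_k(\theta,0)\leq Ck\,\Lambda(\theta)^{k-3}\min(\theta,1/\theta)^\varepsilon.
$$
To see this, note that each of the at most $k+1$ terms of $I_k$ contains at least $k-2$ factors $A$ which can be estimated by their operator norm. For $p>1$ we then use Lemma~\ref{lem:bounds}. For $p=1$ we use the bounds from Step~3 of Section~\ref{subsec:p1}. Hence the complement of any neighbourhood of $\theta_0$ contributes to $J_k$ a term which is exponentially smaller than $\theta_0^k$.

Near $(\theta_0,0)$, the operators $\Lambda(\theta,\tau)^{-j}A^j$ converge to the spectral projection uniformly and exponentially fast as $j\to\infty$. Inserting this into \eqref{eq:I}, we get, uniformly for real $(\theta,\tau)$ near $(\theta_0,0)$,
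$$
I_k(\theta,\tau)=k^{1-bc}\Lambda(\theta,\tau)^k\big(\chi(\theta,\tau)+O(1/k)\big).
$$
Here $\chi$ is continuous. For $*=BM,BB,CBM,CBB$, its value $\chi_0$ at $(\theta_0,0)$ is, respectively,
$$
\frac{\sigma\psi(0)}{\theta_0}\int\psi R\,\dd w,\qquad\sigma\psi(0)^2,\qquad\frac\sigma{\theta_0}\Big(\int\psi R\,\dd w\Big)^2,\qquad\sigma,
$$
with all quantities taken at $\theta_0$. In each case $\chi_0>0$. By \eqref{eq:max} and the evenness of $\Lambda$ in $\tau$, Laplace's method gives, for every fixed $\tau$ (with $\tau=0$ if $c=0$),
\begin{equation}\label{eq:Jasympt}
J_k(\tau/\sqrt k)\sim\chi_0\sqrt{\frac{2\pi\theta_0}\sigma}\;k^{1/2-bc}\,\theta_0^k\,\eee^{-v\tau^2/2}.
\end{equation}
By \eqref{eq:master}, the same holds for $\widehat\cV(\tau/\sqrt k)$. For $p=1$ we use instead \eqref{eq:p1limit} and the inequality $\theta_0>1$.

\vspace*{2mm}
\noindent\textsc{Step 3: A local limit theorem for $c=1$.}
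By \eqref{eq:Jasympt}, the probability densities $f_k(\zeta)=\sqrt k\,\cV(\sqrt k\,\zeta)/\widehat\cV(0)$ converge weakly to the density $f$ of $N(0,v)$. Here $v>0$ by Lemma~\ref{lem:v} and \eqref{eq:p1data}. By Lemma~\ref{lem:laplace}, the $f_k$ are even and log-concave. They are therefore monotone on $(0,\infty)$ and converge pointwise there. For every $\delta>0$,
$$
f_k(\delta)\leq f_k(0)\leq f_k(\delta)^2/f_k(2\delta).
$$
Letting $k\to\infty$ and then $\delta\to0$ gives $f_k(0)\to f(0)$. Thus, for both values of $c$,
\begin{equation}\label{eq:V0}
\frac{V_k(K)}{N_k}=\cV(0)\sim\chi_0\sqrt{\frac{2\pi\theta_0}\sigma}\;k^{1/2-bc}\,(2\pi vk)^{-c/2}\,\theta_0^k.
\end{equation}

\vspace*{2mm}
\noindent\textsc{Step 4: Conclusion.}
Stirling's formula gives
$$
N_k\,\Gamma\Big(\frac32k+1+\frac{b+c}2\Big)\sim\Big(\frac\rho{\theta_0}\Big)^k\pi^{b/2}\sqrt{\frac p{2\pi}}\,\Big(\frac32\Big)^{(1+b+c)/2}a^{1/2-\gamma}\,k^{(1+b+c)/2-\gamma}.
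$$
Multiply this by \eqref{eq:V0}. The powers of $k$ cancel because $\gamma=1+\frac b2-bc$. We obtain Theorem~\ref{theo:asympt} with
\begin{equation}\label{eq:CK}
C_K=\chi_0\,\pi^{b/2}\Big(\frac32\Big)^{(1+b+c)/2}a^{1/2-\gamma}\sqrt{\frac{p\,\theta_0}{\sigma(\theta_0)}}\;(2\pi v)^{-c/2}.
\end{equation}

Finally, let $p=1$ and $b=0$. Then $N_k=\kappa_k/k!=V_k(\LLL^1_{BM})$. By \eqref{eq:tsirelson}, the two ratios in Proposition~\ref{prop:hull} equal $V_k(\KKK^1_{BM})/N_k$ and $2^kV_k(\KKK^1_{CBM})/N_k$. The proposition now follows from \eqref{eq:p1BM}, \eqref{eq:p1data} and \eqref{eq:V0}. \hfill$\Box$

\end{document}
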